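\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Endpoint and parabolic Pucci estimates]
{Endpoint estimates of the adjoint problem and the sharp parabolic Pucci exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\A:D^2$ have measurable coefficients with $\tr\A=1$ and
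$\A\ge\delta I$, and put $p_0=n[1-(n-1)\delta]$. Pucci's conjecture, proved
recently, is the $L^p$ maximum principle for $L$ with $p>\max\{n/2,p_0\}$.
We reach the endpoint in every dimension and find the optimal
rearrangement-invariant condition on the right-hand side. We also allow the
coefficients to depend on time, and show that the $L^p$ maximum principle for
$\partial_t-L$ holds exactly when $p>\max\{(n+2)/2,p_0\}$. Both results come
from one potential estimate, which rests on a weak-type bound for the
parabolic adjoint problem.
\end{abstract}


\maketitle

\section{Introduction}

Let $n\ge2$, and consider the operator
\[
 Lu=\A:D^2u=a^{ij}D_{ij}u,
\]
whose measurable symmetric coefficient matrix obeys Pucci's normalization
\begin{equation}\label{eq:class}
 \tr\A=1,\qquad \A\ge\delta I,\qquad 0<\delta<1/n.
\end{equation}
We fix the notation
\[
 a=1-(n-1)\delta,\qquad p_0=na\in(1,n),\qquad q_0=\frac{p_0}{p_0-1},
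 \qquad \omega=\lambda_{\min}(\A)-\delta\ge0.
\]

On a bounded domain $\Omega\subset\R^n$, the Aleksandrov--Bakel'man maximum
principle gives
\begin{equation}\label{eq:pucci}
 \sup_\Omega u\le\sup_{\partial\Omega}u
 +C(\operatorname{diam}\Omega)^{2-n/p}\norm{(Lu)^-}_{L^p(\Omega)}
\end{equation}
for $p=n$. Pucci \cite{Pucci} predicted that the true range is
\[
 p>p_*=\max\{n/2,p_0\}.
\]
After the planar case \cite{AIM} and the partial results \cite{KT,T20}, this
was proved independently by Hung and Wu \cite{HW} and by Chen, Trudinger and
Wang \cite{CTW}. The latter paper also covers open sets of finite volume and
finds the sharp elliptic exponent for the different class
$\lambda I\le\A\le\Lambda I$. At $p=p_*$ the estimate \eqref{eq:pucci} is
false. For $n=2$, Memana, Trudinger and Yung \cite{MTY} obtained a substitute
at $p=p_*$, with a weight comparable to $\omega^{-1/q_0}$.

When $\A$ depends on $(x,t)$, the counterpart of the Aleksandrov--Bakel'man
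estimate for
\[
 Pu=u_t-Lu
\]
is due to Krylov \cite{K76} and Tso \cite{Tso} and has exponent $n+1$. For
uniformly parabolic operators this exponent can be lowered by a small amount
depending on the ellipticity; see \cite{Cabre,CFKS}. Scaling and radial
examples give lower bounds for it; see \cite{LMM}. Equations in one space
variable are studied in \cite{DL}. To our knowledge, for $n\ge3$ neither the
endpoint form of \eqref{eq:pucci} nor the sharp parabolic exponent under
\eqref{eq:class} has been determined before.

We settle both questions with a single estimate. For $z=(x_0,t_0)$, let
$Q_r(z)=B_r(x_0)\times(t_0-r^2,t_0)$, and let $\mu_{z,r}$ be the probability
measure on $Q_r(z)$ with density $2(t_0-t)/(r^2|Q_r|)$. For measurable
$f,g\ge0$, set
\[
 N_r(z;f,g)=\int_0^\infty\mu_{z,r}(\{f>s\})^{1/p_0}\,ds
 +\Big(\int g^{p_0}\,d\mu_{z,r}\Big)^{1/p_0}.
\]
The first term is an averaged version of the Lorentz norm
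$\norm f_{L^{p,1}}=\int_0^\infty|\{f>s\}|^{1/p}\,ds$ with $p=p_0$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be open, let $0<T\le\infty$, and suppose that
$R=\min\{|\Omega|^{1/n},T^{1/2}\}$ is finite. Put $U=\Omega\times(-T,0)$ and
$\partial_pU=\partial U\cap\{t<0\}$, and assume \eqref{eq:class} in $U$. Let
$u\in W^{2,1}_{p_0,\mathrm{loc}}(U)\cap C(\overline U)$ be bounded and satisfy
\[
 Pu\le f+\omega^{1/q_0}g\quad\text{a.e. in }U,
\]
where $f,g\ge0$ vanish outside $U$. Then
\begin{equation}\label{eq:main}
 \sup_Uu\le\sup_{\partial_pU}u+C\sup_{z\in U}\int_0^{CR}N_r(z;f,g)\,r\,dr,
\end{equation}
with $C=C(n,\delta)$.
\end{theorem}

The time-independent case is the endpoint of Pucci's conjecture.

\begin{corollary}\label{cor:ell}
Let $|\Omega|<\infty$, assume \eqref{eq:class} in $\Omega$, and let
$u\in W^{2,p_0}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$ be bounded. Put
$f=(Lu)^-$ and $V(s)=|\{f>s\}|$. Then, with $C=C(n,\delta)$,
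\begin{equation}\label{eq:ell}
 \sup_\Omega u-\sup_{\partial\Omega}u\le
 \begin{cases}
 C|\Omega|^{2/n-1/p_*}\norm f_{L^{p_*,1}(\Omega)},&p_0\ne n/2,\\[1mm]
 \displaystyle C\int_0^\infty V(s)^{2/n}
 \log\Big(e+\frac{|\Omega|}{V(s)}\Big)ds,&p_0=n/2.
 \end{cases}
\end{equation}
If $p_0>n/2$, then also, with the convention $0/0=0$,
\begin{equation}\label{eq:weighted}
 \sup_\Omega u-\sup_{\partial\Omega}u
 \le C|\Omega|^{2/n-1/p_0}\big\|f/\omega^{1/q_0}\big\|_{L^{p_0}(\Omega)}.
\end{equation}
\end{corollary}

By H\"older's inequality, \eqref{eq:ell} implies \eqref{eq:pucci} for all
$p>p_*$, that is, \cite[Theorem~1.1]{HW} and \cite[Theorem~1.1]{CTW}. On a
ball, \eqref{eq:ell} is attained up to a constant for every distribution of a
bounded $f$, so no other rearrangement-invariant condition can improve it
(Remark~\ref{rem:ell}). Estimate \eqref{eq:weighted} extends the planar result
of \cite{MTY} to all dimensions.

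\begin{corollary}\label{cor:par}
Let $U$, $R$, $\A$ and $u$ be as in Theorem~\ref{main}. Put $f=(Pu)^+$,
$V(s)=|\{f>s\}|$ and
\[
 p_\#=\max\{(n+2)/2,p_0\}.
\]
For every $p>p_\#$,
\begin{equation}\label{eq:par}
 \sup_Uu\le\sup_{\partial_pU}u+C(n,\delta,p)R^{2-(n+2)/p}\norm f_{L^p(U)}.
\end{equation}
If $p_0\ne(n+2)/2$, this also holds for $p=p_\#$ with $L^{p_\#,1}$ in place of
$L^p$. If $p_0=(n+2)/2$, then
\begin{equation}\label{eq:parlog}
 \sup_Uu\le\sup_{\partial_pU}u+C\int_0^\infty V(s)^{1/p_0}
 \log^{1/q_0}\Big(e+\frac{R^{n+2}}{V(s)}\Big)ds.
\end{equation}
\end{corollary}

The range $p>p_\#$, the Lorentz space and the power of the logarithm are all
sharp (Remark~\ref{rem:par}). For $n\ge3$ we have $p_\#<n$. Thus Krylov's
exponent drops by more than one for every $\delta$, and when $p_0\ge(n+2)/2$
the parabolic and elliptic thresholds coincide. We stress that $\tr\A=1$ is a
real restriction for $P$, since division by the trace changes the coefficient
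of $u_t$. We make no claim about the class $\lambda I\le\A\le\Lambda I$.

Our plan follows Hung and Wu \cite{HW}, who built on Fabes and Stroock
\cite{FS}: we bound a homogeneous adjoint solution $m$ and sum over dyadic
scales. From \cite{HW} we also take the shifted determinant $\det(m\A+sI)$,
its reduction to a differential inequality in $s$, and the Lorentzian pairing
associated with the $2$-Hessian. For elliptic operators with $p_0\ge2$, a
weak-type bound can already be extracted from their differential inequality.

There are two main new steps. For $p_0\ge2$, we prove that the determinant
inequality keeps its elliptic exponent $1/(n-1)$ for parabolic adjoint
solutions; for divergence-free fields such an inequality is due to Serre
\cite{Serre}. Our test function solves a Hessian evolution equation of
Ivochkina and Ladyzhenskaya, see \cite{IF}, in place of a Monge--Amp\`ere
equation. For $p_0<2$, we test with the solution of a Bellman equation and
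obtain a truncated quadratic inequality directly for $m\A$. The truncated
function is of Burkholder--\v Sver\'ak type \cite{BMS,Guerra}, and the
underlying $L^2$ estimate is of the Cordes type used by Krylov \cite{K70} in
the plane. Finally, the passage from diameter to volume is an argument of
Cabr\'e \cite{Cabre}, and the regularization of $\A$ towards $I/n$ is borrowed
from \cite{MTY}.

\subsection*{Disclosure on AI assistance}
This paper, including its proofs, was produced by an AI system. It has not
been refereed.

\section{Proof of Theorem \ref{main}}

Here we set up the adjoint problem, state its endpoint bounds, and deduce the
theorem and its corollaries from them. Unless we say otherwise, $C$ and $c$
are positive constants depending only on $n$ and $\delta$.

Let $\T=\R^n/(4\mathbb Z)^n$ and $S=\T\times(0,t_1)$, where $0<t_1\le1$. We
write $\avg\cdot$ for the average over $S$, and $\avg\cdot_Q$ for the Lebesgue
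average over another set $Q$. Suppose that $\A$ is smooth on $\overline S$ and
satisfies \eqref{eq:class}. The adjoint problem is
\begin{equation}\label{eq:adjoint}
 \begin{cases}
 m_t+\partial_i\partial_j(a^{ij}m)=0&\text{in }S,\\
 m=n&\text{on }\T\times\{t_1\}.
 \end{cases}
\end{equation}
Let $\mathcal W$ be the space of $\phi\in W^{2,1}_2(S)$ with $\phi(\cdot,0)=0$.

\begin{lemma}\label{lem:identity}
Problem \eqref{eq:adjoint} has a unique smooth solution. It is positive,
$\avg m=n$, and
\begin{equation}\label{eq:duality}
 \int_Sm\,P\phi=n\int_\T\phi(x,t_1)\,dx\qquad\text{for all }\phi\in\mathcal W.
\end{equation}
Consequently, if $X=D^2\phi+(\kappa-\phi_t)I$ with $\phi\in\mathcal W$ and
$\kappa\in\R$, then
\begin{equation}\label{eq:pairing}
 \avg{m\A:X}=\avg{\tr X}.
\end{equation}
\end{lemma}

\begin{proof}
After time reversal, \eqref{eq:adjoint} is a linear parabolic Cauchy problem
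with smooth coefficients and positive data. This gives existence, uniqueness
and positivity. Integration by parts gives \eqref{eq:duality}, and the choice
$\phi=t$ gives $\avg m=n$. Since $\tr\A=1$, we have $m\A:X=\kappa m-mP\phi$.
Hence both sides of \eqref{eq:pairing} equal $n\kappa-n\avg{\phi_t}$.
\end{proof}

The central estimate of the paper is the following one. It is proved in
Section~\ref{sec:adjoint}.

\begin{proposition}\label{prop:endpoint}
The solution of \eqref{eq:adjoint} satisfies
\[
 \sup_{s>0}s^{q_0}\avg{\one_{\{m>s\}}}+\avg{\omega\,m^{q_0}}\le C(n,\delta).
\]
\end{proposition}

We also use the Krylov--Safonov local maximum principle
\cite[Chapter~VII]{Lieberman}: if $\A$ satisfies \eqref{eq:class},
$h\in C^{2,1}(Q_r(z))\cap C(\overline{Q_r(z)})$ and $Ph\le0$, then
\begin{equation}\label{eq:lmp}
 \sup_{Q_{r/2}(z)}h\le C\avg{h^+}_{Q_r(z)}.
\end{equation}
In the next two lemmas, $\A$ is smooth on $\R^{n+1}$ and satisfies
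\eqref{eq:class}.

\begin{lemma}\label{lem:one-scale}
Let $Q=Q_r(z)$, and let $F$ be Lipschitz on $\overline Q$ with
$0\le F\le f+\omega^{1/q_0}g$ a.e. Let $v$ be the classical solution of $Pv=F$
in $Q$ with zero data on the parabolic boundary. Then
\[
 \avg v_Q\le Cr^2N_r(z;f,g).
\]
\end{lemma}

\begin{proof}
By translation and scaling, take $Q=B_1\times(0,1)$. Choose a cutoff
$\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. The
matrix $\zeta\A+(1-\zeta)I/n$ satisfies \eqref{eq:class}, equals $\A$ in $Q$,
and defines smooth coefficients on $\T\times[0,1]$. We use it in place of $\A$.

Fix $t_1\in(0,1)$, put $D=B_1\times(0,t_1)$, and let $m$ solve
\eqref{eq:adjoint}. Given a smooth $\widetilde F\ge F\one_D$ on $\overline S$,
solve $P\phi=\widetilde F$ with $\phi(\cdot,0)=0$. The maximum principle gives
$\phi\ge0$ in $S$, and then $\phi\ge v$ in $D$. We apply \eqref{eq:duality}
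and let $\widetilde F\to F\one_D$ boundedly a.e. to get
\[
 n\int_{B_1}v(x,t_1)\,dx\le\int_DmF.
\]
By Proposition~\ref{prop:endpoint}, every measurable $E\subset S$ satisfies
\[
 \int_Em\le\int_0^\infty\min\{|E|,Cs^{-q_0}\}\,ds\le C|E|^{1/p_0},
\]
and $\|\omega^{1/q_0}m\|_{L^{q_0}(S)}\le C$. Therefore
\[
 \int_{B_1}v(x,t_1)\,dx\le C\int_0^\infty|D\cap\{f>s\}|^{1/p_0}ds
 +C\Big(\int_Dg^{p_0}\Big)^{1/p_0}.
\]
Now integrate in $t_1$. For any $\psi\ge0$, Jensen's inequality gives
\[
 \int_0^1\Big(\int_D\psi\Big)^{1/p_0}dt_1
 \le\Big(\int_Q(1-t)\psi\Big)^{1/p_0},
\]
and $1-t$ is a constant multiple of the density of $\mu_{z,1}$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $r_0>0$, $r_j=2^{-j}r_0$ and $Q^j=Q_{r_j}(z)$. Suppose that $w\ge0$ is
smooth on $\overline{Q^0}$ and $Pw\le f+\omega^{1/q_0}g$ a.e. Then, for every
$k\ge1$,
\[
 \avg w_{Q^k}\le C\avg w_{Q^0}+C\sum_{j=0}^{k-1}r_j^2N_{r_j}(z;f,g).
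\]
\end{lemma}

\begin{proof}
Let $v_j\ge0$ solve $Pv_j=(Pw)^+$ in $Q^j$ with zero data on the parabolic
boundary. Put $h_0=w-v_0$ and $h_j=v_{j-1}-v_j$ for $j\ge1$. Then $Ph_j\le0$
in $Q^j$, $h_0^+\le w$, and $h_j^+\le v_{j-1}$ for $j\ge1$. By \eqref{eq:lmp},
\[
 \sup_{Q^1}h_0\le C\avg w_{Q^0},\qquad
 \sup_{Q^{j+1}}h_j\le C\avg{v_{j-1}}_{Q^{j-1}}\quad(j\ge1).
\]
Averaging the identity $w=h_0+\dots+h_{k-1}+v_{k-1}$ over $Q^k$, we find
\[
 \avg w_{Q^k}\le C\avg w_{Q^0}+C\sum_{j=0}^{k-1}\avg{v_j}_{Q^j}.
\]
Lemma~\ref{lem:one-scale} bounds each term of the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Subtracting a constant, we assume $\sup_{\partial_pU}u=0$. Outside $U$ we set
$u^+=0$ and $\A=I/n$. Fix $z\in U$ and $r_0>0$, and let $Q^j$ be as in
Lemma~\ref{lem:scales}. We claim that
\begin{equation}\label{eq:local}
 u^+(z)\le C_0\avg{u^+}_{Q^0}+C\int_0^{2r_0}N_r(z;f,g)\,r\,dr,
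\end{equation}
with $C_0=C_0(n,\delta)$. Since $\mu_{z,r_j}\le2^{n+4}\mu_{z,r}$ for
$r_j\le r\le2r_j$, the integral controls $\sum_{j\ge0}r_j^2N_{r_j}(z;f,g)$. In
particular, we may assume $g\in L^{p_0}(\mu_{z,r_0})$.

Let $\varepsilon>0$. The set $K$ of points of $\overline U\cap\overline{Q^0}$
where $u\ge\varepsilon$ is a compact subset of $U$. Choose an open set $O$
with $K\subset O\Subset U$, and a smooth convex function $\chi$ such that
\begin{equation}\label{eq:chi}
 0\le\chi'\le1,\qquad \chi=0\text{ on }(-\infty,2\varepsilon],\qquad
 \chi(s)\ge s-3\varepsilon.
\end{equation}
The mollifications $u_i$ of $u$ converge to $u$ uniformly on $O$ and in
$W^{2,1}_{p_0}(O)$. For large $i$, the function $w_i=\chi(u_i)\one_O$ vanishes
on $\overline{Q^0}\setminus K$, so it is smooth on $\overline{Q^0}$.

Mollifying $\A$ creates an error that is small only in $L^{p_0}$. To absorb it
into $g$, we first make $\omega$ positive. Put $b=1/n-\delta$, so that
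$\omega\le b$. For $0<\eta<1$ let $\A^\eta=(1-\eta)\A+\eta I/n$, with
operator $P^\eta$ and weight
\[
 \omega^\eta=(1-\eta)\omega+\eta b\ge\max\{\omega,\eta b\}.
\]
Since $|P^\eta u-Pu|\le\eta|D^2u|$, we have in $O$
\[
 P^\eta u\le f+(\omega^\eta)^{1/q_0}g^\eta,\qquad
 g^\eta=g+b^{-1/q_0}\eta^{1/p_0}|D^2u|\one_O.
\]
Let $\A_i$ be mollifications of $\A^\eta$, with operators $P_i$ and weights
$\omega_i$. They satisfy \eqref{eq:class}, $\omega_i\ge\eta b$, and
$\omega_i\to\omega^\eta$ a.e. The convexity of $\chi$ gives, in $Q^0$,
\[
 P_iw_i\le(P_iu_i)^+\one_O\le f+\omega_i^{1/q_0}(g^\eta+e_i),
\]
where
\[
 e_i=(\eta b)^{-1/q_0}\Big(|P_iu_i-P^\eta u|
 +\big|(\omega^\eta)^{1/q_0}-\omega_i^{1/q_0}\big|g^\eta\Big)\one_O.
\]
By the convergence of $u_i$ and dominated convergence, $e_i\to0$ in
$L^{p_0}(\mu_{z,r_0})$.

Apply Lemma~\ref{lem:scales} to $w_i$ and $P_i$ with $k$ fixed. Let
$i\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$. The result is
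\[
 \avg{u^+}_{Q^k}\le C_0\avg{u^+}_{Q^0}+C\sum_{j=0}^{k-1}r_j^2N_{r_j}(z;f,g).
\]
As $k\to\infty$, the continuity of $u$ yields \eqref{eq:local}.

To finish, observe that
\[
 \frac{|U\cap Q^0|}{|Q^0|}\le
 \min\Big\{\frac{|\Omega|}{|B_{r_0}|},\frac T{r_0^2}\Big\}\le\frac1{2C_0}
\]
if $r_0=CR$ with $C$ large. The first term on the right of \eqref{eq:local} is
then at most $\frac12\sup_Uu^+$, which is finite. Taking the supremum over $z$
and absorbing this term proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:ell} and~\ref{cor:par}]
For Corollary~\ref{cor:ell}, take $T=\infty$, regard all functions as
independent of $t$, and put $d=n$. For Corollary~\ref{cor:par}, put $d=n+2$.
We use Theorem~\ref{main} with $g=0$. In both cases, the set $E=\{f>s\}$
satisfies $\mu_{z,r}(E)\le\min\{1,CVr^{-d}\}$, where $V=V(s)$. We integrate
this bound, splitting at $r=V^{1/d}$ when $p_0\le d/2$, and obtain
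\[
 \int_0^{CR}\mu_{z,r}(E)^{1/p_0}r\,dr\le C
 \begin{cases}
 R^{2-d/p_0}V^{1/p_0},&p_0>d/2,\\
 V^{2/d}\log(e+R^d/V),&p_0=d/2,\\
 V^{2/d},&p_0<d/2.
 \end{cases}
\]
Integration in $s$ gives \eqref{eq:ell} and the parabolic Lorentz estimate.

When $d=n+2$, Tonelli's theorem also gives
\[
 \int_0^\infty r^d\mu_{z,r}(E)\frac{dr}r
 \le C\int_{E\cap\{t<t_0\}}(t_0-t)\int_{\sqrt{t_0-t}}^\infty\frac{dr}{r^3}\,dx\,dt
 \le CV.
\]
If $p_0=d/2$, then $r^2\mu_{z,r}(E)^{1/p_0}=(r^d\mu_{z,r}(E))^{1/p_0}$.
H\"older's inequality for $dr/r$ on the range $V^{1/d}<r<CR$ therefore lowers
the power of the logarithm to $1/q_0$. This is \eqref{eq:parlog}.

For $p>p_0$, Chebyshev's inequality gives
\[
 N_r(z;f,0)\le\frac p{p-p_0}\norm f_{L^p(\mu_{z,r})}
 \le C(n,\delta,p)\,r^{-d/p}\norm f_{L^p},
\]
and \eqref{eq:par} follows if also $p>d/2$. Likewise
$N_r(z;0,g)\le Cr^{-d/p_0}\norm g_{L^{p_0}}$, and the choice
$g=(Lu)^-/\omega^{1/q_0}$ gives \eqref{eq:weighted}.
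\end{proof}

\section{Endpoint estimates of the adjoint solution}\label{sec:adjoint}

It remains to prove Proposition~\ref{prop:endpoint}. The ranges $p_0\ge2$ and
$p_0<2$ need different test functions. Throughout the proof, $\A$ is smooth on
$\overline S$ and $m$ solves \eqref{eq:adjoint}.

We begin with $p_0\ge2$, which forces $n\ge3$. Let $\sigma_k(H)$ be the $k$th
elementary symmetric function of the eigenvalues of a symmetric matrix $H$,
and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We recall from \cite{CNS}
that $\Gamma_k$ is an open convex cone and that $\sigma_k=0$ on its boundary.
On $\Gamma_k$, the function $\sigma_k^{1/k}$ is concave and the matrix
$\sigma_k^{ij}=\partial\sigma_k/\partial H_{ij}$ is positive definite.
Moreover, $\sigma_k^{ij}(D^2\psi)$ is divergence free for every smooth $\psi$
\cite{Reilly}.

\begin{lemma}\label{lem:flow}
Let $n\ge3$, and let $h$ be smooth and positive on $\overline S$. There is a
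function $\phi\in C^\infty(\overline S)$ with $\phi(\cdot,0)=0$ such that
\begin{equation}\label{eq:flow}
 H=I+D^2\phi\in\Gamma_{n-1},\qquad \sigma_n(H)-\phi_t\,\sigma_{n-1}(H)=h.
\end{equation}
For this function, $X=H-\phi_tI$ is positive definite, and
\begin{equation}\label{eq:flow-bounds}
 \det X\ge h,\qquad \avg h\ge1-n\avg{\phi_t}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. Existence.} In this step constants may depend on $h$. Write
\eqref{eq:flow} as
\[
 \phi_t=F(H,x,t),\qquad F=\frac{\sigma_n(H)-h}{\sigma_{n-1}(H)}.
\]
The block matrix $Z=\operatorname{diag}(\tau,H)$ of size $n+1$ satisfies
$\sigma_k(Z)=\sigma_k(H)+\tau\sigma_{k-1}(H)$. It lies in $\Gamma_n$ if and
only if $H\in\Gamma_{n-1}$ and $\sigma_n(Z)>0$. Indeed, necessity follows from
$\partial_\tau\sigma_k(Z)>0$ for $k\le n$. For sufficiency, note that
$Z\in\Gamma_n$ for large $\tau$, and that, as $\tau$ decreases, $Z$ cannot
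reach $\partial\Gamma_n$ while $\sigma_n(Z)>0$.

The epigraph of $-F(\cdot,x,t)$ over $\Gamma_{n-1}$ is therefore the convex
set of block matrices $Z\in\Gamma_n$ with $\sigma_n(Z)\ge h$. So $F$ is
concave in $H$. Also $F^{ij}=\sigma_n^{ij}(Z)/\sigma_{n-1}(H)$, evaluated at
$\tau=-F$, is positive definite. The equation is thus parabolic, and it has a
smooth solution for a short time.

Put $\mathcal L=\partial_t-F^{ij}D_{ij}$. On $\Gamma_{n-1}$ we have
$\sigma_n\le\sigma_{n-1}^{n/(n-1)}$; this is trivial if $\sigma_n\le0$ and
follows from Maclaurin's inequality otherwise. Hence
$h\le(1+|\phi_t|)\sigma_{n-1}(H)$ wherever $\sigma_{n-1}(H)\le1$, and so
\[
 \frac1{\sigma_{n-1}(H)}\le C(1+|\phi_t|)
\]
everywhere. Differentiating the equation in $t$ gives
$\mathcal L\phi_t=-h_t/\sigma_{n-1}(H)$, whence
$|\mathcal L\phi_t|\le C(1+|\phi_t|)$. By the maximum principle,
$|\phi_t|\le C$, and then $\sigma_{n-1}(H)\ge c$.

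Next apply $\Delta$ to the equation $\sigma_n(Z)^{1/n}=h^{1/n}$, where
$\tau=-\phi_t$. Concavity gives
\[
 \mathcal L\Delta\phi\le
 -\frac{n\,h^{1-1/n}\Delta(h^{1/n})}{\sigma_{n-1}(H)}\le C,
\]
so $\Delta\phi\le C$. Since $\Gamma_{n-1}\subset\Gamma_2$, we get
$|H|\le\tr H\le C$. Thus $H$ stays in a compact convex subset of
$\Gamma_{n-1}$, on which the equation is concave and uniformly parabolic. The
Evans--Krylov and Schauder estimates \cite[Chapters~IV and~XIV]{Lieberman}
bound all derivatives of $\phi$ away from $t=0$. The solution therefore
continues up to $t=t_1$.

\medskip
\textit{Step 2. The pointwise bound.} The polynomial $\pi(y)=\det(H+yI)$ has
only real roots. Let $y_0=-\lambda_{\min}(H)$ and $y_1\le y_0$ be the largest
roots of $\pi$ and $\pi'$. All coefficients of $\pi'$ are positive, so
$y_1<0$. By interlacing, $\pi$ is convex on $[y_1,\infty)$. On that interval
it lies above its tangent line at $0$,
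\[
 \ell(y)=\sigma_n(H)+y\,\sigma_{n-1}(H).
\]
In particular $\ell(y_0)\le0<h=\ell(-\phi_t)$. Since $\ell$ is increasing,
$-\phi_t>y_0$. Hence $X>0$, and $\det X=\pi(-\phi_t)\ge\ell(-\phi_t)=h$.

\medskip
\textit{Step 3. The integral bound.} For $0\le\theta\le1$, the matrix
$H_\theta=I+\theta D^2\phi$ lies in $\Gamma_{n-1}$. Consider the Hessian energy
\[
 \mathcal E(t)=\int_0^1\int_\T\phi\,\sigma_{n-1}(H_\theta)\,dx\,d\theta.
\]
Because $\sigma_{n-1}^{ij}(H_\theta)$ is divergence free, two integrations by
parts give
\[
 \mathcal E'(t)=\int_0^1\int_\T\phi_t\,
 \partial_\theta\big[\theta\,\sigma_{n-1}(H_\theta)\big]dx\,d\theta
 =\int_\T\phi_t\,\sigma_{n-1}(H)\,dx.
\]
For the same reason,
\[
 \partial_\theta\int_\T\phi\,\sigma_{n-1}(H_\theta)\,dx
 =-\int_\T\sigma_{n-1}^{ij}(H_\theta)D_i\phi\,D_j\phi\,dx\le0.
\]
As $\sigma_{n-1}(I)=n$, it follows that $\mathcal E(t)\le n\int_\T\phi\,dx$.
With $\mathcal E(0)=0$, this gives
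$\avg{\phi_t\,\sigma_{n-1}(H)}\le n\avg{\phi_t}$. Finally,
$\int_\T\sigma_n(H_\theta)\,dx$ is independent of $\theta$, so
$\avg{\sigma_n(H)}=1$. Averaging \eqref{eq:flow} completes the proof.
\end{proof}

\begin{lemma}\label{lem:det}
Let $n\ge3$. For every $s>0$,
\begin{equation}\label{eq:det}
 \avg{\det(m\A+sI)^{1/(n-1)}}\le(1+s)^{n/(n-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=(m\A+sI)/(1+s)$ and $h=(\det M)^{1/(n-1)}$, and take $\phi$ and $X$
from Lemma~\ref{lem:flow}. By the arithmetic--geometric mean inequality,
\[
 M:X\ge n(\det M\det X)^{1/n}\ge nh.
\]
By \eqref{eq:pairing}, $\avg{M:X}=\avg{\tr X}=n-n\avg{\phi_t}$. Together with
\eqref{eq:flow-bounds}, this gives
\[
 1-n\avg{\phi_t}\le\avg h\le1-\avg{\phi_t}.
\]
Hence $\avg{\phi_t}\ge0$, and then $\avg h\le1$, which is \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:large}
Proposition~\ref{prop:endpoint} holds when $p_0\ge2$.
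\end{lemma}

\begin{proof}
Put $\beta=n/(n-1)$, so that $\beta<q_0\le2$. Let $\lambda=\delta+\omega$. The
matrix $\A-\lambda I$ is nonnegative with trace $1-n\lambda$. Using
$\det(I+B)\ge1+\tr B$ for $B\ge0$, we get
\[
 \det(m\A+sI)^{\beta-1}\ge
 G(\lambda):=\big(s+m-(n-1)\lambda m\big)^{\beta-1}(s+\lambda m).
\]
For $\delta\le y\le1/n$,
\[
 G'(y)=(1-ny)m^2\big(s+m-(n-1)ym\big)^{\beta-2}
 \ge(1-ny)m^2(s+am)^{\beta-2}.
\]
Integrating from $\delta$ to $\lambda$, and writing $c_0=(1-n\delta)/2$, we
obtain
\begin{equation}\label{eq:gain}
 \det(m\A+sI)^{\beta-1}\ge(s+am)^{\beta-1}(s+\delta m)
 +c_0\,\omega m^2(s+am)^{\beta-2}.
\end{equation}

As in \cite{HW}, we express the first term through an Euler operator. Define
\[
 \mathcal D=\frac{q_0-\beta+s\partial_s}{q_0},\qquad
 \Psi(s,y)=(s+y)^\beta-s^\beta-\beta ys^{\beta-1}.
\]
Since $\delta/a=1-\beta/q_0$, we have
\[
 \mathcal D(s+am)^\beta=(s+am)^{\beta-1}(s+\delta m),\qquad
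 \mathcal Ds^\beta=s^\beta,\qquad
 \mathcal Ds^{\beta-1}=\frac{s^{\beta-1}}{p_0}.
\]
Now \eqref{eq:det}, \eqref{eq:gain} and $\avg{am}=p_0$ combine to give
\begin{equation}\label{eq:euler}
 \avg{\mathcal D\Psi(s,am)}+c_0\avg{\omega m^2(s+am)^{\beta-2}}\le\Psi(s,1).
\end{equation}
By Taylor's formula, $\Psi$ is nonnegative and increasing in $y\ge0$, and
$\Psi(s,1)\le\min\{1,s^{\beta-2}\}$.

Suppose first that $q_0<2$. Multiply \eqref{eq:euler} by $s^{q_0-\beta-1}$ and
integrate over $(0,s_1)$. The first term becomes an exact derivative, and the
right-hand side is integrable on $(0,\infty)$. Hence, for every $s_1>0$,
\[
 \frac{s_1^{q_0-\beta}}{q_0}\avg{\Psi(s_1,am)}
 +c_0\avg{\omega m^2\int_0^{s_1}(s+am)^{\beta-2}s^{q_0-\beta-1}ds}\le C.
\]
On $\{am>s_1\}$ we have $\Psi(s_1,am)\ge\Psi(1,1)s_1^\beta$, which gives the
weak-type bound. As $s_1\to\infty$, the inner integral tends to
$c\,m^{q_0-2}$, which gives the weighted bound.

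If $q_0=2$, this integration diverges, but it is not needed. In that case
$\mathcal D\Psi(s,y)=s^\beta\varphi(y/s)$, where
\[
 \varphi(\xi)=\Big(1-\frac\beta2\Big)(1+\xi)^\beta
 +\frac\beta2(1+\xi)^{\beta-1}-1-\frac\beta2\xi.
\]
We have $\varphi(0)=\varphi'(0)=0$ and
\[
 \varphi''(\xi)=\tfrac12\beta(\beta-1)(2-\beta)\,\xi(1+\xi)^{\beta-3}>0
 \qquad(\xi>0).
\]
So $\varphi$ is positive and increasing on $(0,\infty)$. Multiplying
\eqref{eq:euler} by $s^{2-\beta}$, we find
\[
 \varphi(1)\,s^2\avg{\one_{\{am>s\}}}
 +c_0\avg{\omega m^2(1+am/s)^{\beta-2}}\le1.
\]
This contains the weak-type bound, and $s\to\infty$ gives the weighted one.
\end{proof}

We turn to $p_0<2$, where any $n\ge2$ is allowed. For a symmetric matrix $H$,
let $\mathring H=H-(\tr H)I/n$ and
\[
 \rho(H)=\frac{|\mathring H|}{\sqrt{n(n-1)}},
\]
where $|\cdot|$ is the Frobenius norm. The function $\rho$ is a seminorm, and
$\rho(H)\le(\tr H)/n$ if $H\ge0$. Set
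\[
 m_\pm=\frac mn\pm(n-1)\rho(m\A).
\]

\begin{lemma}\label{lem:trunc}
For every $s>0$,
\begin{equation}\label{eq:trunc}
 \avg{(m_+-s)^+(m_--s)}\le\big((1-s)^+\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The test function.} The operator
$\mathcal H\phi=\Delta\phi/n-\phi_t$ is a bijection from $\mathcal W$ onto
$L^2(S)$. The identity $\int_\T|D^2\phi|^2=\int_\T(\Delta\phi)^2$ shows that
$\avg{\rho(D^2\phi)^2}=\avg{(\Delta\phi/n)^2}$. Moreover,
\[
 -2\int_S\phi_t\Delta\phi=\int_\T|D\phi(x,t_1)|^2dx\ge0.
\]
Hence, for all $\phi\in\mathcal W$,
\begin{equation}\label{eq:cordes}
 \avg{(\mathcal H\phi)^2-\rho(D^2\phi)^2}\ge\avg{\phi_t^2}
 \ge\avg{\phi_t}^2=\avg{\mathcal H\phi}^2.
\end{equation}

Let $h=(m_+-s)^+$, a Lipschitz function, and let $0<\theta<1$. By
\eqref{eq:cordes}, the map $w\mapsto h-\theta\rho(D^2\mathcal H^{-1}w)$ is a
contraction of $L^2(S)$. Its fixed point provides $\phi\in\mathcal W$ with
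\begin{equation}\label{eq:bellman}
 \mathcal H\phi+\theta\rho(D^2\phi)=h.
\end{equation}

We claim that $\gamma:=\avg{\mathcal H\phi}$ is nonnegative. Write
$\rho(D^2\phi)=E:D^2\phi$, where $E$ is measurable, symmetric and trace free,
with $|E|\le(n(n-1))^{-1/2}$. Choose smooth $E_k$ with the same properties
such that $E_k\to E$ a.e. Then $|E_k:H|\le\rho(H)$ for all $H$, so
$I/n+\theta E_k\ge(1-\theta)I/n$. Let $\phi_k\in\mathcal W$ be the classical
solution of
\[
 \mathcal H\phi_k+\theta E_k:D^2\phi_k=h.
\]
Since $h\ge0$, the maximum principle gives $\phi_k\le0$, and therefore
$\avg{\mathcal H\phi_k}=-\avg{\partial_t\phi_k}\ge0$. Subtracting the two
equations and using \eqref{eq:cordes}, we get
\[
 (1-\theta)\norm{\mathcal H(\phi-\phi_k)}_{L^2(S)}
 \le\norm{(E_k-E):D^2\phi}_{L^2(S)}\to0.
\]
This proves the claim.

\medskip
\textit{Step 2. The pairing.} Put $X=D^2\phi-\phi_tI$ and
$\rho=\rho(D^2\phi)$, and define
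\[
 \xi_\pm=\mathcal H\phi\pm\rho,\qquad \nu_\pm=m_\pm-s.
\]
Separating traces and applying the Cauchy--Schwarz inequality to the
trace-free parts, we have
\begin{equation}\label{eq:lorentz}
 \tfrac2n(m\A-sI):X\ge\nu_+\xi_-+\nu_-\xi_+.
\end{equation}
By \eqref{eq:bellman}, $\xi_+=h+(1-\theta)\rho$ and $\xi_-=h-(1+\theta)\rho$.
It follows that
\begin{align*}
 \nu_+\xi_-+\nu_-\xi_+
 &=\xi_+\xi_-+h\nu_-+(\nu_+-h)\xi_-\\
 &\quad+(1-\theta)\rho\big[\nu_--h+(1+\theta)\rho\big].
\end{align*}
The term $(\nu_+-h)\xi_-$ vanishes where $\nu_+\ge0$. Where $\nu_+<0$, we have
$h=0$ and $\xi_-\le0$, so this term is nonnegative. The last term is at least
$-(1-\theta)(\nu_--h)^2/4$.

We now average \eqref{eq:lorentz}. The left-hand side gives $2(1-s)\gamma$ by
\eqref{eq:pairing}, while $\avg{\xi_+\xi_-}\ge\gamma^2$ by \eqref{eq:cordes}.
Thus
\[
 \avg{h\nu_-}\le2(1-s)\gamma-\gamma^2+\frac{1-\theta}4\avg{(\nu_--h)^2}.
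\]
Since $\gamma\ge0$, the first two terms on the right sum to at most
$((1-s)^+)^2$. Neither $h$ nor $\nu_-$ depends on $\theta$, so $\theta\to1$
gives \eqref{eq:trunc}.
\end{proof}

\begin{lemma}\label{lem:small}
Proposition~\ref{prop:endpoint} holds when $p_0<2$.
\end{lemma}

\begin{proof}
With $\lambda=\delta+\omega$, we have
$\rho(\A)=\rho(\A-\lambda I)\le1/n-\lambda$. Hence
\[
 \frac mn\le m_+\le\big(a-(n-1)\omega\big)m.
\]
In particular $m\ge(m_++(n-1)\omega m)/a$. Since $2(n-1)\ge p_0$, we deduce
\[
 m_-=\frac{2m}n-m_+\ge\Big(\frac2{p_0}-1\Big)m_++\omega m
 =\frac{q_0-2}{q_0}\,m_++\omega m.
\]
Let $Y(s)=\avg{((m_+-s)^+)^2}$, so that $Y'(s)=-2\avg{(m_+-s)^+}$. Then
\eqref{eq:trunc} implies
\[
 \frac{(q_0-2)Y(s)+sY'(s)}{q_0}+\avg{\omega m(m_+-s)^+}\le\one_{\{s<1\}}.
\]
Here $q_0>2$. Multiplying by $s^{q_0-3}$ and integrating over $(0,s_1)$, we
arrive at
\[
 \frac{s_1^{q_0-2}Y(s_1)}{q_0}
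 +\avg{\omega m\int_0^{s_1}(m_+-s)^+s^{q_0-3}ds}\le\frac1{q_0-2}.
\]
The weak-type bound follows from $Y(s_1)\ge s_1^2\avg{\one_{\{m>2ns_1\}}}$. As
$s_1\to\infty$, the inner integral tends to $c\,m_+^{q_0-1}$, and
$m_+\ge m/n$ gives the weighted bound.
\end{proof}

Lemmas~\ref{lem:large} and~\ref{lem:small} prove
Proposition~\ref{prop:endpoint}. We close by verifying the sharpness
assertions made in the introduction.

\begin{remark}\label{rem:ell}
In $B_1$, take Pucci's radial coefficients
\[
 \A=\delta I+(a-\delta)\frac{x\otimes x}{|x|^2}.
\]
On radial functions, $Lu=ar^{1-1/a}(r^{1/a-1}u')'$. Let $f\ge0$ be bounded,
radial, nonincreasing and independent of $t$. Its level sets are balls and
$n/p_0=1/a$, so
\[
 N_r(0;f,0)=\frac1a\,r^{-1/a}\int_0^rf(y)\,y^{1/a-1}dy.
\]
Consequently the function
\begin{equation}\label{eq:radial}
 u(x)=\int_{|x|}^1N_r(0;f,0)\,r\,dr
\end{equation}
belongs to $W^{2,\infty}(B_1)$, vanishes on $\partial B_1$, and solves
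$Lu=-f$. In other words, the potential in \eqref{eq:main} is the exact
solution formula for this operator. Moreover,
\[
 u(0)=\int_0^\infty\int_0^1\min\{1,V(s)/|B_r|\}^{1/p_0}\,r\,dr\,ds.
\]
Evaluating the inner integral, with $V(s)\le|B_1|$, shows that $u(0)$ is at
least a constant times the right-hand side of \eqref{eq:ell}, for every
$\delta$. Each bounded nonnegative function on $B_1$ is equimeasurable with
such an $f$. So \eqref{eq:ell} is optimal among bounds that depend only on the
distribution of $f$.

When $p_0>n/2$, the Sobolev exponent in Corollary~\ref{cor:ell} is optimal
too. The continuous function $1-|x|^{2-1/a}$ lies in $W^{2,p}(B_1)$ for all
$p<p_0$, vanishes on $\partial B_1$, and satisfies $Lu=0$ a.e.
\end{remark}

\begin{remark}\label{rem:par}
Write $Q_r=Q_r(0)$ and take $U=Q_1$. With $\A$, $f$ and $u$ as in
\eqref{eq:radial}, set
\begin{equation}\label{eq:radial-par}
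 \widetilde u(x,t)=u(x)-\tfrac12u(0)\,(1-|x|^2-2t).
\end{equation}
Since $\tr\A=1$, we have $P\widetilde u=f$. Also $\widetilde u\le0$ on
$\partial_pU$, and
\[
 \widetilde u(0,0)=\tfrac12u(0)\ge c\norm f_{L^{p_0,1}(U)}.
\]
Next let $\A=I/n$. By comparison and scaling, the solution of $Pv=\one_{Q_r}$
with zero data on $\partial_pU$ satisfies $v(0,0)\ge cr^2$. By superposition,
if the level sets of a bounded $f\ge0$ are cylinders $Q_r$, the solution of
$Pv=f$ satisfies $v(0,0)\ge c\norm f_{L^{(n+2)/2,1}(U)}$.

Each of these two families contains every distribution of a bounded
nonnegative function on $U$. Hence the Lorentz estimate in
Corollary~\ref{cor:par} is optimal. Since the $L^{p_\#}$ norm does not control
the $L^{p_\#,1}$ norm, \eqref{eq:par} fails for all $p\le p_\#$.

Finally, suppose $p_0=(n+2)/2$. For $1\le j\le J$, put $r_j=2^{-j}$ and
$E_j=B_{\varepsilon_j}\times(-r_j^2,0)$, where $\varepsilon_j\le r_j$ is
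chosen so that $|E_j|=V_0:=|Q_{r_J}|$. Rescaling \eqref{eq:radial-par} gives
functions $\widetilde u_j$ on $Q_{r_j}$, nonpositive on the parabolic
boundary, with $P\widetilde u_j=\one_{E_j}$ for the radial coefficients and
\[
 \widetilde u_j(0,0)\ge cr_j^2(\varepsilon_j/r_j)^{n/p_0}\ge cV_0^{1/p_0}.
\]
Take $\chi$ as in \eqref{eq:chi} with $\varepsilon$ small, extend each
$\chi(\widetilde u_j)$ by zero to $U$, and let $w$ be their sum. Then $w=0$ on
$\partial_pU$, $Pw\le\sum_j\one_{E_j}$, and $w(0,0)\ge cJV_0^{1/p_0}$. Since
$|E_i\cap E_j|=4^{-|i-j|}V_0$, we have $|\{Pw>k\}|\le C4^{-k}JV_0$ for all
integers $k\ge0$. If \eqref{eq:parlog} held with a power $\alpha\ge0$ of the
logarithm, it would give $J\le CJ^{1/p_0+\alpha}$ for every $J$. This forces
$\alpha\ge1/q_0$.
\end{remark}

\end{document}
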